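\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\End{\mathop{\rm End}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\res{\mathop{\rm res}\nolimits}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{The Serre correspondence in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The natural vector bundles on a generalized complex manifold are Gualtieri's generalized holomorphic bundles \cite{G1}. Where the structure is symplectic they are merely flat, so the interest lies in what happens where the type changes. The basic existence theorem is due to Hitchin \cite{H}. He takes a compact 4-manifold on which the tautological section $\tau$ of the anticanonical bundle $K^*$ vanishes nondegenerately along a connected curve $C$. He shows that points $x_i\in C$, with nonzero residues $\lambda_i$ of sum zero, are the zeros of a section of a rank 2 generalized holomorphic bundle with determinant $K^*$. The model is the Serre construction of algebraic geometry \cite{GH},\cite{Ha}.

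Much has been learnt since then. Bailey found the local form of an arbitrary generalized complex structure \cite{B}, Cavalcanti and Gualtieri studied the {\it stable} structures, those with $\tau$ nondegenerate, in all dimensions \cite{CG3}, and there are now 4-manifolds on which $C$ has any number of components \cite{GoH},\cite{TY}. Cavalcanti computed generalized Dolbeault cohomology near a nondegenerate curve \cite{C}. Bundles have been studied from the point of view of stability by Goto \cite{Go}, and holomorphic Poisson modules from that of Morita equivalence and normal forms in \cite{Co},\cite{CR}. We know of no extension of the existence theorem itself.

In this paper we remove its hypotheses and replace the sufficient condition by a necessary and sufficient one. We first prove a Serre correspondence on {\it every} generalized complex manifold, of any dimension, compact or not, for any determinant and any zero locus of the expected codimension (Theorem \ref{serre}). There is a single cohomological obstruction. We then evaluate it for determinant $K^*$ on any generically symplectic manifold: the bundle exists exactly when the divisor $\tau=0$ carries an abelian integral with prescribed poles whose periods come from $H^1(M,\C)$ (Theorem \ref{abel}).

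On a compact 4-manifold this gives a complete answer, with $C$ allowed to be singular, non-reduced and disconnected, and with any twisting 3-form $H$. There is a natural map $R:H^0(C,\OO_C)\rightarrow H^3(M,\C)$, and the condition is
$$\sum_i\lambda_ih(x_i)=0\quad\mbox{for all }h\in\ker R$$
(Theorem \ref{main}). For connected $C$ and $H=0$ this is Hitchin's condition, which is therefore necessary as well as sufficient, whatever the singularities. If $b_1(M)=0$ there is one condition for each connected component. If $[H]\ne0$ and $C$ is connected and reduced, there is no condition at all.

Finally we ask what other bundles there are. For stable structures in any dimension we classify the generalized holomorphic bundles of every rank: they are the local systems on the symplectic locus equipped with a Griffiths transverse filtration along the divisor (Theorem \ref{class}). We do not treat this last question for degenerate $\tau$. As an application, on a simply connected 4-manifold satisfying Hitchin's hypotheses, his construction gives, up to a line bundle, every rank 2 bundle other than the flat logarithmic connections.

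\section{Generalized geometry}
\subsection{Basic features}

Throughout, $M$ is a connected manifold of dimension $2m$ with a generalized complex structure $J$, integrable for the Courant bracket twisted by a closed real 3-form $H$. (In \cite{H}, $H=0$.) We recall some facts from \cite{G1}.

The $+i$-eigenbundle $E\subset(T\oplus T^*)^c$ is a complex Lie algebroid with dual $\bar E$. Write $\A$ for the sheaf of smooth complex functions, $\A^p(V)$ for the sheaf of smooth sections of $\Lambda^p\bar E\otimes V$, and $\db:\A^p\rightarrow\A^{p+1}$ for the algebroid differential. A {\it $\db$-operator} on a vector bundle $V$ is a map $\nabla:\A^0(V)\rightarrow\A^1(V)$ satisfying the Leibniz rule. If its curvature $\nabla^2\in\A^2(\End V)$ vanishes, $V$ is {\it generalized holomorphic} and we denote the operator by $\db$. The complex $\A^*(V)$ is then elliptic, and we call its cohomology $H_J^*(M,V)$. A section of any sheaf on which $E$ acts is {\it invariant} if $E$ annihilates it. The invariant sections of $V$ are its generalized holomorphic sections.

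The canonical bundle $K$ is the line of forms annihilated by the Clifford action of $E$. The forms decompose into subbundles $U_{m-p}\cong\Lambda^p\bar E\otimes K$, and $d_H=d+H\wedge$ splits as $\partial+\db$, where $\partial$ raises the index and $\db$ lowers it. This makes $K$ generalized holomorphic. Projection to degree zero is an invariant section $\tau$ of $K^*$.

\subsection{Charts}\label{charts}

The theorem of Bailey \cite{B}, which builds on \cite{AB}, says that near any point $J$ is the transform by a real 2-form of a product. One factor is a holomorphic Poisson structure $\sigma$ on a ball in $\C^n$, vanishing at the origin, and the other is a ball with a symplectic form $\omega$. We call this a {\it chart}, with coordinates $z_j$ and $y_j$ on the two factors. The word {\it holomorphic} on its own will mean holomorphic in $z$ and independent of $y$, and $\OO$ is the sheaf of such functions. These notions depend on the chart.

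In a chart $E$ has the frame
$$\frac{\partial}{\partial\bar z_j},\qquad \frac{\partial}{\partial y_j}-i\,\iota_{\partial/\partial y_j}\omega,\qquad \sigma(dz_j)+dz_j,$$
and the members of the first two families commute with all three. By the Koszul--Malgrange theorem and parallel transport in $y$, a generalized holomorphic bundle has local frames annihilated by the first two families. We call these holomorphic frames. In such a frame the third family acts with holomorphic matrices, and invariant sections have holomorphic components. A holomorphic frame for $K$ is
$$\rho=e^{i\omega}e^{\sigma}(dz_1\wedge\dots\wedge dz_n).$$
We always write $f=\tau(\rho)$. Up to a constant it is the Pfaffian of $\sigma$.

We also use Malgrange's theorem that smooth germs are faithfully flat over real analytic germs (\cite{M}, Chapter VI). It follows that $\A$ is faithfully flat over $\OO$. In particular, if $s_1,s_2\in\OO$ have no common factor, the relations between them over $\A$ are generated by $(-s_2,s_1)$. Moreover a holomorphic function in $(s_1,s_2)\A$ lies in $(s_1,s_2)\OO$.

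\subsection{Subvarieties}\label{subv}

A {\it subvariety of codimension two} $Z$ is given by a sheaf of ideals $\I_Z\subset\A$ which is preserved by $E$ and which, near each point of its zero set, is generated in some chart by two holomorphic functions without common factor. It may be singular or non-reduced. The sheaf $\I_Z/\I_Z^2$ is locally free of rank two over $\A/\I_Z$, and $E$ acts on it. Any two pairs of generators at a point of $Z$ differ by an invertible matrix.

This is the right class of zero loci. If an invariant section of a rank 2 bundle vanishes in real codimension four, then a holomorphic frame shows that its components generate such an ideal.

\begin{ex} Let $Z$ be a closed submanifold of real codimension four whose conormal bundle is preserved by $J$. In a chart the covectors in $E$ are the $(1,0)$-forms killed by $\sigma$. So in suitable holomorphic coordinates $Z$ is $z_1=z_2=0$, with $\sigma(dz_1)=\sigma(dz_2)=0$ on $Z$, and the ideal $(z_1,z_2)\A$ is preserved by $E$.

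It is the largest $E$-stable ideal of functions vanishing on $Z$. Indeed all $\bar z$-derivatives of a member of such an ideal vanish on $Z$. By Borel's lemma it lies in $(z_1,z_2)\A$ up to a function flat along $Z$, and a flat function is divisible by $|z_1|^2+|z_2|^2$. The ideal is therefore independent of the chart. It is the canonical ideal of \cite{BCL}. Conversely, an invariant section which is transverse to zero vanishes on a submanifold of this kind, and its components generate this ideal.
\end{ex}

\section{The Serre construction}
\subsection{The problem}

Let $L$ be a generalized holomorphic line bundle and $Z$ a subvariety of codimension two. A {\it residue} is an invariant isomorphism
$$\lambda:\Lambda^2(\I_Z/\I_Z^2)\rightarrow L^*/\I_ZL^*.$$
Suppose $V$ has rank 2, $\Lambda^2V=L$, and the components of a section $s=s_1e_1+s_2e_2$ generate $\I_Z$. We say that $s$ vanishes on $Z$ with residue $\lambda$ if
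$$\lambda(s_1\wedge s_2)=(e_1\wedge e_2)^{-1}.$$
This does not depend on the frame. If $V$, $s$ and the identification $\Lambda^2V=L$ are generalized holomorphic, the formula always defines a residue, and we call $(V,s)$ a {\it solution} for $(Z,L,\lambda)$. If they are only smooth we call $(V,s)$ a {\it smooth model}. Isomorphisms are required to preserve $s$ and induce the identity on $L$.

When $Z$ is a submanifold, the data define a distributional section of $\Lambda^2\bar E\otimes L^*$:
\begin{equation}
T=\tfrac14\,\delta(s_1,s_2)\,\db\bar s_1\wedge\db\bar s_2\otimes\lambda(s_1\wedge s_2).
\label{current}
\end{equation}
Here $s_1,s_2$ are any local generators of $\I_Z$ and $\delta$ is the delta function on $\C^2$. Changing the generators by a matrix $P$ multiplies the three factors by $|\det P|^{-2}$, $\overline{\det P}$ and $\det P$, so $T$ is well defined. For points in a 4-manifold and $L=K^*$, it is the current $\sum\lambda_i\delta(x_i)$ of \cite{H}.

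\begin{thm}\label{serre} Let $M$ be any generalized complex manifold, $Z$ a subvariety of codimension two, $L$ a generalized holomorphic line bundle and $\lambda$ a residue. There is a natural class $c(Z,\lambda)\in H_J^2(M,L^*)$ which vanishes if and only if there exists a rank 2 generalized holomorphic bundle with determinant $L$ and a generalized holomorphic section vanishing on $Z$ with residue $\lambda$. The isomorphism classes of solutions then form an affine space over $H_J^1(M,L^*)$. If $Z$ is a submanifold, $c(Z,\lambda)$ is the class of $T$.
\end{thm}

The proof occupies the next three subsections. Hitchin starts from a singular operator on a split bundle. We build the smooth bundle first, so that no singularities have to be removed.

\subsection{The smooth bundle}

By Section \ref{charts}, a smooth model has an exact Koszul sequence
\begin{equation}
0\rightarrow\A\stackrel{s}{\longrightarrow}\A^0(V)\stackrel{s\wedge}{\longrightarrow}\I_Z\A^0(L)\rightarrow0,
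\label{koszul}
\end{equation}
which stays exact on tensoring with any vector bundle. Thus the endomorphisms of $V$ which kill $s$ are those of the form
$$\hat u:v\mapsto(s\wedge v)u,\qquad u\in\A^0(V\otimes L^*).$$
We have $\tr\hat u=s\wedge u$ and $\det(1+\hat u)=1+s\wedge u$. Using (\ref{koszul}) again, the trace-free ones are
$$\nu(\psi):v\mapsto\psi\,(s\wedge v)\,s$$
for a unique $\psi\in\A^0(L^*)$. The same holds with coefficients in $\Lambda^p\bar E$. Since $\nu(\psi)\nu(\psi')=0$, the automorphisms $1+\nu(\psi)$ of the model form a copy of the additive sheaf $\A^0(L^*)$.

\begin{prp}\label{model} A smooth model exists and is unique up to isomorphism.
\end{prp}
\begin{prf} Near a point of $Z$ take a frame $\ell$ of $L$ and generators of $\I_Z$, and multiply one generator by a unit so that $\lambda(s_1\wedge s_2)=\ell^{-1}$. This gives a local model. Off $Z$ take $V=1\oplus L$ and $s=(1,0)$.

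Any two models are locally isomorphic. Off $Z$ this is clear. Near a point of $Z$ choose $P:V\rightarrow V'$ with $Ps=s'$. Equality of the residues means that $\det P\equiv1$ modulo $\I_Z$. Hence $P$ is invertible and $(\det P)^{-1}=1+s\wedge u$ for some $u$, and $P(1+\hat u)$ is an isomorphism of models.

The isomorphisms between two models thus form a torsor over the fine sheaf $\A^0(L^*)$, and so one exists wherever both are defined. This proves uniqueness. For existence, choose local models and isomorphisms on the overlaps. The failure of the cocycle condition is a \v Cech 2-cocycle in $\A^0(L^*)$, and a partition of unity removes it.
\end{prf}

\subsection{The obstruction}\label{obs}

Call a $\db$-operator on the smooth model {\it admissible} if it annihilates $s$ and induces the given operator on $L$.

Admissible operators exist. Locally $\db s_i=\sum_j\theta_{ij}s_j$, since $E$ preserves $\I_Z$. The operator $\db-\theta$ kills $s$ and sends $\ell=e_1\wedge e_2$ to $-(\tr\theta)\ell$. The invariance of $\lambda$ says that $\db\ell\equiv-(\tr\theta)\ell$ modulo $\I_Z$. So the discrepancy is $s\wedge u$ for some $u\in\A^1(V\otimes L^*)$, and $\db-\theta+\hat u$ is admissible. The conditions are affine, and a partition of unity gives a global operator $\nabla$.

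Any other admissible operator is $\nabla+\nu(\psi)$ with $\psi\in\A^1(L^*)$. The curvature of $\nabla$ kills $s$ and is trace-free, so it is $\nu(\phi)$ for a unique $\phi\in\A^2(L^*)$. The map $\nu$ intertwines $\db$ and $\nabla$, so the Bianchi identity gives $\db\phi=0$, and
$$(\nabla+\nu(\psi))^2=\nu(\phi+\db\psi).$$
Hence $c(Z,\lambda)=[\phi]/4\pi^2$ is well defined, and it vanishes exactly when some admissible operator is flat.

In that case the flat admissible operators form an affine space over the closed sections of $\A^1(L^*)$. Conjugation by an automorphism $1+\nu(\psi_0)$ adds $\db\psi_0$. This proves the first two statements of the theorem.

\begin{ex} Unlike its classical counterpart, the obstruction need not vanish locally. On $\C^2$ take $f=z_1z_2$, so that $\A^1$ is generated by the forms $dz_j/f$ and $d\bar z_j$. Put $\theta_j=dz_j/z_j$, define $L$ by $\db\ell=-\sum(1+b_j)\theta_j\,\ell$ with $b_j\in\C$, and let $s=z_1e_1+z_2e_2$. An admissible operator is
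$$\nabla e_j=-\theta_je_j+\hat ue_j,\qquad u=f^{-1}(b_1dz_1\,e_1-b_2dz_2\,e_2)\ell^{-1},$$
and it has $\phi=-b_1b_2f^{-2}dz_1\wedge dz_2\,\ell^{-1}$. In any $\db\psi$ the coefficient of $f^{-2}dz_1\wedge dz_2\,\ell^{-1}$ vanishes at the origin. So there is a solution near the origin if and only if $b_1b_2=0$.
\end{ex}

\subsection{The current}

Now let $Z$ be a submanifold. Choose a Hermitian metric on $V$, and off $Z$ let $v$ be the section of $V\otimes L^*$ orthogonal to $s$ with $s\wedge v=1$. Then $s\wedge\nabla v=0$, so $\nabla v=As$ with $A\in\A^1(L^*)$. Applying $\nabla$ again gives $\db A=\phi$ on $M\setminus Z$.

In a unitary frame $v=|s|^{-2}(-\bar s_2e_1+\bar s_1e_2)\ell^{-1}$, and
$$A=-v\wedge\nabla v=\frac{\bar s_2\db\bar s_1-\bar s_1\db\bar s_2}{|s|^4}\,\ell^{-1}+O(|s|^{-2}).$$
This is locally integrable, and its leading term is the singular form of \cite{H}. Let $\chi$ be a smooth function on the real line, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $\chi_\epsilon=\chi(|s|^2/\epsilon^2)$. Since $\db s_i=O(|s|)$, we have $\db|s|^2=s_1\db\bar s_1+s_2\db\bar s_2+O(|s|^2)$, and so
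$$\db\chi_\epsilon\wedge A=-\frac{\chi'(|s|^2/\epsilon^2)}{\epsilon^2|s|^2}\,\db\bar s_1\wedge\db\bar s_2\,\ell^{-1}+O(\epsilon^{-3}).$$
The support has volume $O(\epsilon^4)$ locally, and the fraction has integral $\pi^2$ over $\C^2$. Letting $\epsilon\rightarrow0$ in $\db(\chi_\epsilon A)$ gives the equation of distributions
$$\db A=\phi-4\pi^2T.$$
An elliptic complex has the same cohomology on distributions as on smooth sections, so $c(Z,\lambda)=[T]$. This completes the proof of Theorem \ref{serre}.

When $L=K^*$, $T$ is an ordinary current with values in $U_{m-2}$, and $\db T=0$. In a chart it is obtained by applying $e^{i\omega}e^\sigma$ to a current of type $(n,2)$ on $\C^n$. This transformation takes the ordinary operator $\partial$ to the generalized one, so $\partial T=0$ too, and $T$ is $d_H$-closed. In the generalized K\"ahler case its de Rham class decides the matter:

\begin{prp} Let $J$ belong to a generalized K\"ahler structure on a compact manifold, and let $Z$ be a submanifold. Then $(Z,K^*,\lambda)$ has a solution if and only if $T$ is $d_H$-exact.
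\end{prp}
\begin{prf} By \cite{G2} the Laplacians satisfy $\Delta_{d_H}=2\Delta_{\db}$. So $T$ is exact for either operator precisely when its harmonic projection vanishes.
\end{prf}

We shall see in Section \ref{crit} that this fails without the K\"ahler hypothesis.

\section{The second section}
\subsection{The anticanonical divisor}\label{div}

Assume from now on that $\tau$ is not identically zero. Its zero set $D$ is nowhere dense, since $f$ is holomorphic in each chart and $M$ is connected. The ideal $\I_D$, locally $f\A$, is preserved by $E$.

Off $D$ the projection $E\rightarrow T^c$ is an isomorphism, and a generalized holomorphic bundle has an ordinary flat connection $\nabla$. The entries of $f\sigma^{-1}$ are polynomials in those of $\sigma$, so each $f\partial/\partial z_j$ is a holomorphic combination of the $\sigma(dz_k)$. Consequently
\begin{equation}
f\nabla e\mbox{ is holomorphic across $D$ for every holomorphic section }e.
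\label{pole}
\end{equation}

Let $\OO_D$ be the sheaf of invariant sections of $\A/\I_D$. In a chart with $n=2$ it is just $\OO/(f)$. Indeed $\sigma$ is then divisible by $f$, so holomorphic functions are invariant modulo $f$. Conversely, if $g$ is invariant modulo $f$, its differential in the variables $\bar z,y$ is $f\beta$, with $\beta$ closed in those variables. By the Dolbeault and Poincar\'e lemmas $\beta$ has a local primitive $h$, and $g-fh$ is holomorphic.

Now take $L=K^*$ and suppose that $\I_D\subset\I_Z$. This is automatic for a submanifold, since $\sigma$ is degenerate along it. In a smooth model, for any function $u$,
\begin{equation}
us\in\I_DV\quad\Longrightarrow\quad u\in\I_D.
\label{cancel}
\end{equation}
For if $us=fv$ then $s\wedge v=0$, so $v=u's$ and $u=fu'$.

Define $\OO_D(Z)$ to be the sheaf of invariant $\A$-linear maps $g:\I_Z\rightarrow\A/\I_D$. By (\ref{cancel}) it contains $\OO_D$, and the two agree off $Z$. We regard $g$ as a function on $D$ with a pole along $Z$. If $t_j$ is a smooth function representing $g(s_j)$, then $s_1t_2-s_2t_1=\tau(\kappa)$ for a section $\kappa$ of $K$, well defined modulo $\I_Z$. The map $s_1\wedge s_2\mapsto\kappa$ is independent of the generators, and we call it the residue of $g$.

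In terms of the smooth model, an $\A$-linear map $g$ with residue $\lambda$ is given by a section $t$ of $V$ with
\begin{equation}
s\wedge t=\tau,\qquad g(\xi(s))=\xi(t)\ \bmod\ \I_D\quad\mbox{for all }\xi\in\A^0(V^*).
\label{gt}
\end{equation}
(At first $s\wedge t\equiv\tau$ only modulo $\I_Z\tau$, but we can correct $t$ by a section of $\I_DV$.) Differentiating with an admissible operator shows that $g$ is invariant if and only if $\nabla t\equiv0$ modulo $\I_D$. In the same way a section of $\OO_D(Z)$ with zero residue is given by some $t=us$, and so lies in $\OO_D$.

\subsection{Abelian integrals}

By an {\it abelian integral} on $D$ with residue $\lambda$ and periods $\eta\in H^1(M,\C)$ we mean the following: an open cover $\{U_a\}$ of $M$, a locally constant cocycle $\eta_{ab}$ representing $\eta$, and sections $g_a$ of $\OO_D(Z)$ over $U_a$, with residue $\lambda$, such that $g_a-g_b=\eta_{ab}$.

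Hitchin observed in \cite{H} that on a complex surface two sections whose wedge product is the Poisson structure define a Poisson module, and that their ratio on the curve determines the residues. The point of the next theorem is that such a second section always exists locally.

\begin{thm}\label{abel} Let $M$ have any dimension, with $\tau\not\equiv0$, and let $\I_D\subset\I_Z$. Then $(Z,K^*,\lambda)$ has a solution if and only if there is an abelian integral on $D$ with residue $\lambda$ and periods in $H^1(M,\C)$. Every solution has, near each point, an invariant section $t$ with $s\wedge t=\tau$, and a global one if $b_1(M)=0$.
\end{thm}
\begin{prf} Let $(V,s)$ be a solution, and work in a chart. Since $f\in(s_1,s_2)\OO$, there is a local holomorphic section $t_0$ with $s\wedge t_0=\tau$. Off $D$ both $s$ and $\tau$ are flat, so $\nabla t_0=\beta s$ for a closed holomorphic 1-form $\beta$.

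Near a point of $D\setminus Z$ choose a holomorphic $e$ with $s\wedge e=\tau/f$. Then $t_0=fe+us$ with $u$ holomorphic, and
$$\nabla t_0=df\,e+f\nabla e+du\,s$$
is holomorphic by (\ref{pole}). So $\beta$ extends over $D\setminus Z$, and then over $Z$ by Hartogs' theorem. Write $\beta=dh$ locally. Then $t=t_0-hs$ is invariant and $s\wedge t=\tau$.

Two such sections $t_a,t_b$ differ by $\eta_{ab}s$, where $\eta_{ab}$ is an invariant function and hence locally constant. The maps $g_a$ defined by (\ref{gt}) form an abelian integral. If $b_1(M)=0$, we can adjust the $t_a$ by constant multiples of $s$ so that they agree.

Conversely, suppose an abelian integral is given. Take the smooth model of Proposition \ref{model} and represent $g_a$ by $t_a$ as in (\ref{gt}). Then $t_a-t_b=u_{ab}s$, and by (\ref{cancel}) $u_{ab}-\eta_{ab}$ is a cocycle in the fine sheaf $\I_D$. After changing each $t_a$ by a section of $\I_Ds$, we may assume that $t_a-t_b=\eta_{ab}s$.

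Let $\nabla$ be admissible. The sections $\nabla t_a$ now agree on overlaps, and $s\wedge\nabla t_a=\db\tau=0$. So $\nabla t_a=\beta s$ for a global $\beta\in\A^1$. Invariance of $g_a$, with (\ref{cancel}), shows that $\beta\in\I_D\A^1$. Thus $\beta=\tau(\psi)$ with $\psi\in\A^1(K)$. The admissible operator $\nabla-\nu(\psi)$ annihilates $s$ and $t_a$, which form a frame off $D$. Its curvature vanishes on a dense set, and so everywhere.
\end{prf}

\begin{rmk} It is noted in \cite{H} that the flat connection on $M\setminus D$ has upper-triangular holonomy. The proof shows that this holonomy factors through $\pi_1(M)$. On a simply connected manifold it is always trivial.
\end{rmk}

\section{Four dimensions}
\subsection{The curve}\label{curve}

Let $M$ be a compact 4-manifold with $\tau\not\equiv0$, and write $C$ for $D$. Charts at points of $C$ have $n=2$. So $(C,\OO_C)$ is a compact complex space of dimension one, locally the plane curve $f=0$ (compare \cite{CG1},\cite{BG}).

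Off $C$ the canonical bundle is spanned by $e^\Omega$, where $\Omega$ is a complex 2-form with $d\Omega=-H$. In a chart
$$\Omega=B+\frac{dz_1\wedge dz_2}{f}$$
with $B$ smooth. Let $\tilde g$ be a smooth function representing a section $g$ of $\OO_C$. Its $\bar z$-derivatives are divisible by $f$, so $d(\tilde g\Omega)$ extends across $C$ as a smooth closed 3-form. A different choice of $\tilde g$ changes this by the derivative of a smooth 2-form. We therefore have a linear map
$$R:H^0(C,\OO_C)\rightarrow H^3(M,\C),\qquad R(h)=[d(\tilde h\Omega)],$$
with $R(1)=-[H]$. Similarly, if $g$ is defined on a punctured neighbourhood of $x\in C$, we can integrate over a small sphere about $x$ and put
$$\res_xg=\frac1{4\pi^2}\int_{S^3}d(\tilde g\Omega)=\frac1{4\pi^2}\int_{S^3}d\left(\tilde g\,\frac{dz_1\wedge dz_2}{f}\right).$$

We need the following standard facts of duality theory for a compact, locally planar curve, not necessarily reduced (see \cite{RD}, and for the concrete forms \cite{BHPV} Chapter II and \cite{GH} Chapter 5).
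\begin{itemize}
\item The dualizing sheaf $\omega_C$ is locally generated by the Poincar\'e residue $\alpha$ of $dz_1\wedge dz_2/f$. The residue of $g\alpha$ at $x$ is, up to a universal sign, the second integral above.
\item A germ of $\omega_C$ at $x$ is determined by the residues of its products with all such $g$.
\item $H^1(C,\OO_C)$ is dual to $H^0(C,\omega_C)$. For a class represented by functions on punctured neighbourhoods of finitely many points, the pairing is the sum of the residues.
\end{itemize}
The first integral does not involve a chart. Hence the local generators $\alpha$ agree on overlaps and trivialize $\omega_C$. So the residues $\res_x$ make $H^1(C,\OO_C)$ dual to $H^0(C,\OO_C)$.

\subsection{The criterion}\label{crit}

By the Example in Section \ref{subv}, a nondegenerate zero $x$ of an invariant section must lie on $C$, and every point of $C$ is a subvariety, with ideal $(z_1,z_2)$. The vector field $f\partial/\partial z_j$ acts on both $z_1\wedge z_2$ and $\rho$, modulo this ideal, by the scalar $\partial f/\partial z_j(x)$. So the residues at $x$ for $L=K^*$ are the maps $z_1\wedge z_2\mapsto\lambda\rho$ with $\lambda\in\C^*$. The number $\lambda$ is $(\det ds(x))^{-1}$, as in \cite{H}.

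\begin{thm}\label{main} Let $M$ be a compact generalized complex 4-manifold with $\tau\not\equiv0$, and let $C$ be the zero scheme of $\tau$, possibly singular, non-reduced or disconnected. Let $x_1,\dots,x_k\in C$ be distinct points and $\lambda_i\in\C^*$. There is a rank 2 generalized holomorphic bundle with determinant $K^*$, and a generalized holomorphic section whose zeros are nondegenerate and are the $x_i$ with residues $\lambda_i$, if and only if
$$\sum_i\lambda_ih(x_i)=0\quad\mbox{for all }h\in\ker R.$$
In particular:
\begin{enumerate}
\item It suffices that the $\lambda_i$ sum to zero on each connected component of $C$. If $b_1(M)=0$ this is also necessary.
\item If $[H]=0$ it is necessary that $\sum\lambda_i=0$. If $C$ is connected this is also sufficient.
\item If $[H]\ne0$ and $C$ is connected and reduced, the bundle exists for all $x_i$ and $\lambda_i$.
\end{enumerate}
\end{thm}
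\begin{prf} In a chart centred at $x_i$ choose holomorphic $t_1,t_2$ with $z_1t_2-z_2t_1=\lambda_if$. The formula $p_i(z_j)=t_j$ defines an $\A$-linear map from $(z_1,z_2)\A$ to $\A/\I_C$ with residue $\lambda_i$. It kills $f$ and the $t_j$ are holomorphic, so it is invariant. These principal parts define a class $\gamma\in H^1(C,\OO_C)$. By Theorem \ref{abel}, the bundle exists if and only if $\gamma$ lies in the image of
\begin{equation}
H^1(M,\C)\rightarrow H^1(C,\OO_C).
\label{restr}
\end{equation}

We first pair $\gamma$ with $h\in H^0(C,\OO_C)$. Off $x_i$, the section $p_i$ is represented by $\tilde p_i=(\bar z_1t_1+\bar z_2t_2)/|z|^2$, and
$$d\left(\tilde p_i\,\frac{dz_1\wedge dz_2}{f}\right)=\lambda_i\,\frac{\bar z_1d\bar z_2-\bar z_2d\bar z_1}{|z|^4}\wedge dz_1\wedge dz_2.$$
Taking a holomorphic representative of $h$, the Bochner--Martinelli formula gives $\res_{x_i}(hp_i)=\lambda_ih(x_i)$. So the pairing is $\sum\lambda_ih(x_i)$.

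Next we pair $h$ with the image of a class $\eta=[\eta_{ab}]$. Let $Y\subset C$ be a finite set meeting every irreducible component. Then $C\setminus Y$ is Stein, so there we can write $\eta_{ab}=g_a-g_b$ with $g_a$ in $\OO_C$. Up to sign the pairing is $\sum_{x\in Y}\res_x(hg_a)$.

Choose smooth functions $\psi_a$ with $\psi_a-\psi_b=\eta_{ab}$, and represent $\eta$ by the closed form $d\psi_a$. The differences $g_a-\psi_a$ form a global section of $\A/\I_C$ on $M\setminus Y$. Lift it to a smooth function $u$ and put $\tilde g_a=u+\psi_a$. Then
$$\Theta=d(\tilde g_a\tilde h\Omega)-\psi_a\,d(\tilde h\Omega)$$
is a smooth 3-form on $M\setminus Y$, independent of $a$, and $d\Theta=-\eta\wedge d(\tilde h\Omega)$. The second term of $\Theta$ is smooth across $Y$. Applying Stokes' theorem outside shrinking balls about $Y$, we get
$$\sum_{x\in Y}\res_x(hg_a)=\frac1{4\pi^2}\int_M\eta\wedge R(h).$$
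By Poincar\'e duality the annihilator of the image of (\ref{restr}) is $\ker R$. Hence $\gamma$ lies in that image if and only if it pairs to zero with $\ker R$, which is the criterion.

For the special cases, note that the values of any $h$ are constant on each connected component of $C$. If $b_1(M)=0$ then $H^3(M,\C)=0$, so $\ker R$ contains the characteristic function of each component. If $[H]=0$ it contains $1$. In the last case $H^0(C,\OO_C)=\C$ and $R$ is injective.
\end{prf}

\begin{ex} A simply connected elliptic surface carries generalized complex structures for which $C$ has two components \cite{GoH}. Put one point on each, with residues $1$ and $-1$. The residues sum to zero and $T$ is $d_H$-exact, but there is no solution. So the connectedness hypothesis in \cite{H} cannot simply be deleted.

On the other hand, the Hopf surface $S^3\times S^1$ has a structure with $[H]\ne0$ for which $C$ is a single smooth elliptic curve \cite{G3}. Here one point is enough, and we obtain bundles with $c_2=1$.
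\end{ex}

\begin{rmk} Theorem \ref{serre} also disposes of the compact 4-manifolds with $\tau\equiv0$. If the type is odd then $n=1$ everywhere, and sections have no isolated zeros. Otherwise, after transforming by a 2-form, $J$ is a complex structure. Then $U_1=\Lambda^{1,0}\oplus\Lambda^{2,1}$, and on it the generalized $\db$ is the ordinary one plus $H\wedge$. So a solution exists if and only if $\sum\lambda_i=\int_MH\wedge\beta$ for some holomorphic 1-form $\beta$.
\end{rmk}

\section{Stable structures}
\subsection{Compact leaves}

Now let $M$ have any dimension and suppose that it is stable, so that $\tau$ is transverse to zero. In a chart centred on $D$ the Pfaffian vanishes to order at least $n/2$, so $n=2$. Choose holomorphic coordinates $(w,z)$ with $\I_D=w\A$. The sections of $E$ are then identified with the module of vector fields generated by
\begin{equation}
w\frac{\partial}{\partial w},\quad w\frac{\partial}{\partial z},\quad\frac{\partial}{\partial\bar w},\quad\frac{\partial}{\partial\bar z},\quad\frac{\partial}{\partial y_j}.
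\label{fields}
\end{equation}
The sheaf $\OO_D$ consists of the holomorphic functions of $z$, and the level sets of $z$ in $D$ are the symplectic leaves.

By \cite{CG3}, $D$ is a generalized Calabi--Yau manifold of type one. Its leaves are defined by a closed 1-form $\alpha$, the residue of $\Omega$, which is $dz$ in suitable coordinates. Suppose $M$ is compact. By \cite{BCG}, a component $D_j$ which contains a compact leaf is fibred by its leaves over an elliptic curve $\C/\Gamma_j$, with $\alpha$ the pull-back of $dz$.

The submanifolds of Section \ref{subv} are now the finite unions $Z$ of compact leaves $Z_i\subset D$. The sheaf $\OO_D(Z)$ consists of the meromorphic functions of $z$ with at most simple poles on $Z$. As in Section \ref{crit}, a residue for $K^*$ amounts to a principal part $\lambda_i/(z-z_i)$ along each $Z_i$, with $\lambda_i\in\C^*$. Put
$$c_j=\frac{\pi}{{\rm area}(\C/\Gamma_j)}\sum_{Z_i\subset D_j}\lambda_i,$$
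and $c_j=0$ if $D_j$ does not meet $Z$. Hitchin's theorem then takes the following form in every dimension.

\begin{prp} On a compact stable manifold, $(Z,K^*,\lambda)$ has a solution if and only if some $\eta\in H^1(M,\C)$ restricts on each $D_j$ to $c_j[\bar\alpha]$ plus a multiple of $[\alpha]$. In particular there is a solution if the $\lambda_i$ sum to zero on each component of $D$.
\end{prp}
\begin{prf} Let $\zeta$ be the Weierstrass zeta function of $\Gamma_j$. The multivalued function $\sum\lambda_i\zeta(z-z_i)$ on $D_j$ has the given principal parts. By Legendre's relation its periods are those of $c_j\bar\alpha$ plus a multiple of $\alpha$. Any other such function with constant periods differs from it by one whose differential is $h\alpha$, with $h$ a global section of $\OO_D$ on $D_j$. By the maximum principle $h$ is constant, and every constant occurs. Now apply Theorem \ref{abel}.
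\end{prf}

\subsection{Filtered local systems}\label{filt}

We drop compactness and turn to arbitrary rank. If $\partial/\partial z$ appeared in (\ref{fields}) in place of $w\partial/\partial z$, we would be dealing with flat logarithmic connections, whose classification is known \cite{D},\cite{Bi}. The factor $w$ allows many more bundles. To describe them we combine Deligne's extension \cite{D} with the Rees construction, which in Simpson's work \cite{S} turns a Griffiths transverse filtration into an action of $w\partial/\partial z$.

Let $p:S\rightarrow D$ be the normal circle bundle, regarded as the boundary of the real oriented blow-up of $M$ along $D$. A local system $W$ of complex vector spaces on $M\setminus D$ extends to the blow-up, and restricts to a local system $\Psi$ on $S$. Continuation around the fibres, oriented by $\arg w$, is an automorphism $\mu$ of $\Psi$. For $a\in\C$ let $\Psi_a$ be its generalized eigenspace for $e^{2\pi ia}$. On $\Psi_a$ write $\mu=e^{2\pi i(a+N)}$ with $N$ nilpotent.

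A {\it transverse filtration} is a family of subbundles $F^a\subset p^{-1}\OO_D\otimes\Psi_a$, for $a\in\C$, with the properties
\begin{itemize}
\item $F^{a+1}\subset F^a$, and locally on $S$, $F^{a+k}$ is zero and $F^{a-k}$ is everything for large integers $k$;
\item $\partial F^a/\partial z\subset F^{a-1}$.
\end{itemize}
These subbundles are locally constant along the circles, so $\mu$ and $N$ preserve them. A morphism of pairs $(W,F)$ is a map of local systems which respects each $F^a$.

We now construct a bundle from $(W,F)$. Choose coordinates and a branch of $\log w$. For $\varphi=\sum\varphi_j(z)e_j$, with the $e_j$ flat sections in $\Psi_a$, put
$$[\varphi]_a=w^{-a-N}\sum_j\varphi_j(z)e_j.$$
This is a single-valued section of $\A\otimes W$ off $D$. We have
\begin{equation}
w[\varphi]_a=[\varphi]_{a-1},\quad w\frac{\partial}{\partial w}[\varphi]_a=-[(a+N)\varphi]_a,\quad w\frac{\partial}{\partial z}[\varphi]_a=[\varphi']_{a-1}.
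\label{rules}
\end{equation}
Extend $\A\otimes W$ across $D$ by taking the $\A$-module $V(W,F)$ generated by all $[\varphi]_a$ with $\varphi\in F^a$. The branch of the logarithm is irrelevant, because $\mu$ preserves $F$.

\begin{prp}\label{rees} The module $V(W,F)$ is independent of the chart and coordinates, and is the sheaf of sections of a generalized holomorphic bundle. In any coordinates
\begin{equation}
F^a=\{\varphi:[\varphi]_a\in V(W,F)\}.
\label{recover}
\end{equation}
\end{prp}
\begin{prf} Choose a local basis $\varphi_1,\dots,\varphi_r$ adapted to the filtration. This means that there are weights $a_i$ such that $F^a$ is spanned by those $\varphi_i$ for which $a_i-a$ is a non-negative integer. By the first rule in (\ref{rules}) the sections $[\varphi_i]_{a_i}$ generate the module. They form a frame off $D$, so the module is free. By the other two rules it is preserved by the vector fields (\ref{fields}), and the resulting operator is flat by continuity. Also
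$$\Big[\sum c_i\varphi_i\Big]_a=\sum c_i(z)\,w^{a_i-a}[\varphi_i]_{a_i},$$
which has smooth coefficients only when no negative power occurs. This proves (\ref{recover}).

Let $(w',z')$ be coordinates in another chart. On $D$, $z'$ is a holomorphic function of $z$. Reparametrizing $z'$ does not change the sections $[\varphi]'_a$, so we may assume that $z$ and $z'$ define the same section of $\OO_D$. Then
$$w'=uw,\qquad z'=z+vw,$$
where $u$ and $v$ are smooth and $u$ is nowhere zero. Taylor's formula gives
$$[\varphi]'_a=u^{-a-N}\sum_{k<l}\frac{v^k}{k!}\,[\varphi^{(k)}]_{a-k}+\sum_jb_j[e_j]_{a-l}$$
with the $b_j$ smooth. If $\varphi\in F^a$ then $\varphi^{(k)}\in F^{a-k}$ by transversality. The factor $u^{-a-N}$ is a polynomial in $N$ with smooth coefficients, and $N$ preserves $F$. For large $l$, each $e_j$ lies in $F^{a-l}$. So the second module is contained in the first, and by symmetry they are equal.
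\end{prf}

\begin{ex} The bundle $K^*$ is locally generated by $w^{-1}\tau$. It corresponds to the trivial local system of rank one with weight $1$.
\end{ex}

\subsection{The classification}

\begin{thm}\label{class} On any stable generalized complex manifold, $(W,F)\mapsto V(W,F)$ is an equivalence from the category of local systems on $M\setminus D$ with a transverse filtration to the category of generalized holomorphic bundles on $M$.
\end{thm}
\begin{prf} A generalized holomorphic homomorphism is a map of local systems which extends smoothly over $D$. Such a map commutes with $\mu$ and $N$. By (\ref{recover}) it extends exactly when it respects the filtrations. So the functor is fully faithful.

Now let $V$ be a generalized holomorphic bundle of rank $r$, and $W$ its local system of flat sections off $D$. Work in a chart, and write $\OO(V)$ for the sheaf of holomorphic sections. In a holomorphic frame a flat section satisfies $w\,\partial v/\partial w=Gv$, with $G$ a holomorphic matrix. By Gronwall's inequality it grows at most like a power of $1/|w|$ in sectors, locally uniformly in $z$. The same is true for $V^*$.

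Choose a flat basis $e_j\in\Psi_{a_j}$, and let ${\mathcal L}$ be the free $\OO$-module on the $[e_j]_{a_j}$. The matrix relating these to the holomorphic frame is single-valued and holomorphic for $w\ne0$. It and its inverse have polynomial growth, so both are meromorphic. Thus, locally, for some $k$,
\begin{equation}
w^k{\mathcal L}\subset\OO(V)\subset w^{-k}{\mathcal L}.
\label{lattice}
\end{equation}
Define $F^a=\{\varphi:[\varphi]_a\in\OO(V)\}$. By (\ref{rules}) these subsheaves are decreasing, transverse, and preserved by $N$ and hence by $\mu$. By (\ref{lattice}) they satisfy the finiteness condition. We claim that
\begin{equation}
\bigoplus_aF^a/F^{a+1}\rightarrow\OO(V)/w\OO(V),\qquad\varphi\mapsto[\varphi]_a,
\label{graded}
\end{equation}
is an isomorphism.

The operator $w\,\partial/\partial w$ preserves $\OO(V)$, and $[\varphi]_a$ is a generalized eigenvector for it with eigenvalue $-a$. So if a finite sum $\sum_a[\varphi_a]_a$ lies in $\OO(V)$, each term does too, as we see by applying a suitable polynomial in the operator. By (\ref{lattice}), truncating the Laurent series of a section of $\OO(V)$ writes it as such a finite sum plus an element of $w^{k+1}{\mathcal L}\subset w\OO(V)$. This gives surjectivity. If $\sum[\varphi_a]_a\in w\OO(V)$, then $\sum[\varphi_a]_{a+1}\in\OO(V)$, so each $\varphi_a$ lies in $F^{a+1}$. This gives injectivity.

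Each $F^a/F^{a+1}$ is therefore a direct summand of a free $\OO_D$-module of rank $r$, and so is locally free. Hence the $F^a$ are subbundles. By (\ref{graded}), an adapted basis gives a frame $[\varphi_i]_{a_i}$ of $V$, so $V=V(W,F)$ in the chart. Finally, Proposition \ref{rees} shows that the filtrations obtained from different charts agree.
\end{prf}

\section{An application}

We can now say how much the original construction accounts for. Call a generalized holomorphic bundle on a stable manifold {\it logarithmic} if its sections are also preserved by $\partial/\partial z$, so that it is a flat connection with a logarithmic pole along $D$. By (\ref{recover}) this happens exactly when all the $F^a$ are locally constant.

\begin{prp} Let $M$ be a compact simply connected 4-manifold on which $\tau$ has a connected nondegenerate zero set $C$. A rank 2 generalized holomorphic bundle which is not logarithmic is the tensor product of a line bundle with a bundle $V_g$, defined by a nonconstant holomorphic map $g:C\rightarrow\PP^1$. Each $V_g$ is one of the bundles of Theorem \ref{main}, with $k=\deg g$ points. Two of the $V_g$ are isomorphic if and only if the maps differ by an element of $PGL(2,\C)$.
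\end{prp}
\begin{prf} Some $F^a$ is not locally constant, so $\Psi_a=\Psi$ and $F^a$ has rank one. The monodromy $\mu$ preserves a nonconstant family of lines, and so it is a scalar. Since $\pi_1(M\setminus C)$ is normally generated by a meridian, $W=W_1\otimes\C^2$ with $W_1$ of rank one.

Transversality forces $F^{a-1}$ to be everything. It also forces $F^{a+1}=0$, for otherwise $F^{a+1}=F^a$ would be constant. Tensor with the dual of the line bundle given by $W_1$ with weight $a-1$. We are left with the trivial local system $\C^2$, weights $0$ and $1$, and a nonconstant line subbundle $F^1\subset\OO_C\otimes\C^2$. This subbundle is the map $g$, and the corresponding bundle is $V_g$. The statement about isomorphisms follows from Theorem \ref{class}.

Choose a basis $s,t$ of $\C^2$ such that the line through $s$ is a regular value of $g$. The line bundle $\Lambda^2V_g$ has trivial local system and weight $1$, so $s\wedge t=\tau$ identifies it with $K^*$. The section $s$ vanishes only at the $\deg g$ points of $C$ where it spans $F^1$. Near such a point $F^1$ is spanned by $s-zt$ for some local coordinate $z$. In the frame $t,\ (s-zt)/w$ of $V_g$, the section $s$ has components $(z,w)$, so the zero is nondegenerate.
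\end{prf}

This applies to the connected sums of copies of $\C\PP^2$ and $\overline{\C\PP}{}^2$ in \cite{CG2}, many of which are neither complex nor symplectic. Maps of degree $k\ge2$ from an elliptic curve to $\PP^1$ depend on $2k$ parameters, so the bundles $V_g$ with $c_2=k$ form a family of dimension $2k-3$ which depends only on $C$. If $M\setminus C$ is also simply connected, the logarithmic bundles are sums of powers of $K$, and the Serre construction gives every indecomposable rank 2 bundle up to a power of $K$.

\end{document}
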